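\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\W{\mathcal W}
\def\PW{\partial\mathcal W}
\def\M{\mathcal M}
\def\E{\mathcal E}
\def\pt{\partial}
\def\tr{\operatorname{tr}}

\begin{document}
\title[The anisotropic Minkowski inequality for closed surfaces]
{The anisotropic Minkowski inequality for arbitrary closed surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp inequality
$(\int_\Sigma|H_F|\,d\mu_F)^2\geq 4|\PW|_F|\Sigma|_F$
for every closed immersed surface $\Sigma$ in $\R^3$ and every even Minkowski norm $F$, with equality only for Wulff shapes. For embedded surfaces we also treat norms that are not even. In particular, the anisotropic Minkowski inequality holds for all $F$-mean convex domains in $\R^3$, with no star-shapedness or minimizing hypothesis. We further obtain a sharp anisotropic diameter bound, and an inequality of Michael--Simon type with the best constant that is valid for all norms.
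\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Among convex surfaces of given area, the round sphere has the least total mean curvature. This theorem of Minkowski has an anisotropic form, in which area is replaced by a surface energy depending on the normal and the sphere by the Wulff shape. See \cite{Sch14} for the convex theory. How far convexity can be relaxed is an old question, which has been studied mainly by curvature flows and potential theory. In this paper we show that in $\R^3$ it can be dropped altogether, for every anisotropy.

We begin with the notation. A \emph{Minkowski norm} is a positively $1$-homogeneous function $F$, smooth and positive on $\R^3\setminus\{0\}$, such that $D^2F(\omega)$ is positive definite on $\omega^\perp$ for all $\omega\in\SS^2$. We assume $F$ to be even only where we say so. The \emph{Wulff ball} $\W$ is the convex body with support function $F$, and $\PW$ is the \emph{Wulff shape}.

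Let $X:\Sigma\to\R^3$ be a smooth surface with unit normal $\nu$ and area element $d\mu$. Put
\begin{equation*}
d\mu_F:=F(\nu)\,d\mu,\qquad |\Sigma|_F:=\int_\Sigma d\mu_F,\qquad \nu_F:=DF(\nu).
\end{equation*}
The anisotropic mean curvature and Gaussian curvature are $H_F:=\tr d\nu_F$ and $K_F:=\det d\nu_F$. On $\PW$ we have $H_F=2$, and $|\PW|_F=3|\W|$.

We work in either of the following two settings.
\begin{enumerate}
\item[(A)] $F$ is any Minkowski norm, $\Sigma$ is a closed connected embedded surface, and $\nu$ is the outward normal.
\item[(B)] $F$ is even, and $\Sigma$ is a closed connected immersed surface, orientable or not.
\end{enumerate}
In (B) the quantities $d\mu_F$ and $H_F\nu$ do not depend on the local choice of $\nu$. In both settings we define the \emph{total anisotropic mean curvature}
\begin{equation*}
\M_F(\Sigma):=\int_\Sigma F(H_F\nu)\,d\mu .
\end{equation*}
It equals $\int_\Sigma|H_F|\,d\mu_F$ if $F$ is even or if $H_F\geq0$.

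Our main result is the following.

\begin{thm}\label{thm1}
In setting \textup{(A)} or \textup{(B)} we have
\begin{equation}\label{eq-main}
\M_F(\Sigma)^2\geq 4\,|\PW|_F\,|\Sigma|_F .
\end{equation}
Equality holds if and only if $\Sigma$ is a translate of $r\PW$ for some $r>0$.
\end{thm}

\begin{corr}\label{corr1}
Let $F$ be any Minkowski norm, and let $\Omega\subset\R^3$ be a non-empty bounded open set whose boundary is smooth and satisfies $H_F\geq0$. Then
\begin{equation*}
\int_{\pt\Omega}H_F\,d\mu_F\geq 2\sqrt{|\PW|_F\,|\pt\Omega|_F},
\end{equation*}
with equality if and only if $\pt\Omega$ is a translate of some $r\PW$.
\end{corr}

\begin{rem}
Corollary~\ref{corr1} was proved by Xia \cite{Xia17} when $\Omega$ is star-shaped and $H_F>0$, and by Xia and Yin \cite{XY22} when $\Omega$ is outward $F$-minimizing. These results hold in all dimensions. They extend the Euclidean theorems of Guan--Li \cite{GL09} and of Huisken; see \cite{AFM22}. To our knowledge, whether $H_F\geq0$ alone suffices was open for every Wulff shape other than an ellipsoid.
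\end{rem}

\begin{rem}
For $F(\xi)=|\xi|$ the question appears in \cite{DHMT16} and as Conjecture~9 of \cite{CEK}, and it was settled very recently. Li and Li treated mean convex spheres \cite{LL1} and then all closed embedded surfaces in $\R^3$ \cite{LL2}. Other proofs for embedded surfaces are given in \cite{Tot26,MW26}. A linear change of variables carries these results to ellipsoidal $\W$, but to no other Wulff shape. Remark~\ref{rem-cube} describes the additional difficulty for a general norm.
\end{rem}

\begin{rem}
Let $F$ be even. Then \eqref{eq-main} and the Cauchy--Schwarz inequality give $\int_\Sigma H_F^2\,d\mu_F\geq4|\PW|_F$. So Theorem~\ref{thm1} strengthens the non-positivity of the anisotropic Hawking mass introduced by Li and Xiong \cite{LX21}.
\end{rem}

Our second result bounds the extent of $\Sigma$. We write $V$ for the mixed volume. For $v\neq0$ we let $\Pi(v)$ be $|v|$ times the area of the orthogonal projection of $\W$ onto $v^\perp$, and we set $\Pi(0)=0$.

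\begin{thm}\label{thm2}
In setting \textup{(A)} or \textup{(B)}, let $C$ be the convex hull of $\Sigma$. Then
\begin{equation*}
\M_F(\Sigma)\geq 6V(C,\W,\W)\geq 2\,\Pi(x-y)\qquad\text{for all }x,y\in C .
\end{equation*}
For every $F$, neither of the constants $6$ and $2$ can be increased.
\end{thm}

\begin{rem}
For the Euclidean norm, Theorem~\ref{thm2} compares the total mean curvature with the mean width, and gives the bound $\int_\Sigma|H|\,d\mu\geq2\pi\operatorname{diam}\Sigma$ conjectured by Topping \cite{Top98}. We claim no novelty in that case; compare \cite{LL2,MW26}.
\end{rem}

Third, since Theorem~\ref{thm1} requires no convexity, it can be applied to the double of a surface with boundary.

\begin{thm}\label{thm3}
Let $F$ be even, and let $S$ be a compact immersed surface in $\R^3$ with smooth, possibly empty, boundary. Let $\tau$ be a unit tangent of $\pt S$. Then
\begin{equation}\label{eq-iso}
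\int_{\pt S}\Pi(\tau)\,ds+2\int_S|H_F|\,d\mu_F\geq\sqrt{24\,|\W|\,|S|_F}.
\end{equation}
For every smooth $f\geq0$ with compact support in the interior of $S$,
\begin{equation}\label{eq-MS}
\int_S\Pi(\nu\times\nabla f)\,d\mu+2\int_Sf|H_F|\,d\mu_F\geq\Big(24\,|\W|\int_Sf^2\,d\mu_F\Big)^{1/2}.
\end{equation}
The number $24$ is the largest for which \eqref{eq-iso} holds for all even $F$, even if only surfaces with $H_F=0$ are allowed.
\end{thm}

\begin{rem}
The usual proof of the Michael--Simon inequality uses the monotonicity formula, which is not available for general $F$. De Philippis and Pigati \cite{DPP} proved an anisotropic version in $\R^3$ for $F$ close to the Euclidean norm. We recall that wider classes of norms have since been treated by Firester, Tsiamis and De Rosa, using ideas of Almgren, so we claim no priority for the existence of some constant. The point of Theorem~\ref{thm3} is the optimal constant that is uniform in $F$. For an individual norm the boundary term need not be optimal; for the Euclidean one see \cite{Bre21}.
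\end{rem}

The proofs bear a resemblance to the method of Li and Xiong \cite{LX21}, who sweep out space by a family of surfaces and reduce the problem to a function of the sweeping parameter. We use two families that also appear in their paper. The first consists of parallel planes. In \cite{LX21} a plane is moved until it first touches the surface, whereas here it is moved through the whole surface. The second consists of the anisotropic parallel surfaces $X+t\nu_F$ of a convex body, whose areas form the Steiner polynomial. We attach such a polynomial to a generalized support function enclosing $\Sigma$, and show that one of its roots controls the size of $\Sigma$.

Working on the sphere of normals, with a function that counts components and with an obstacle problem, is the strategy of Li and Li \cite{LL1,LL2} in the Euclidean case. Sections~\ref{sec3.1} and \ref{sec3.2} adapt that strategy, with full proofs. The new ingredient is Lemma~\ref{lem-root}, which comes from an inequality of Fenchel for mixed volumes. Our argument is specific to surfaces, and it leaves the analogue of Corollary~\ref{corr1} in $\R^n$, $n\geq4$, open.

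Section~\ref{sec2} collects the facts we need on anisotropic geometry, mixed volumes and height functions. Section~\ref{sec3} sets up the general approach and proves Theorem~\ref{thm1} and Corollary~\ref{corr1}. Theorems~\ref{thm2} and \ref{thm3} are proved in Sections~\ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}

We identify functions on $\SS^2$ with their positively $1$-homogeneous extensions to $\R^3$. The round metric and area element of $\SS^2$ are $\sigma$ and $d\omega$. For a smooth function $v$ we put
\begin{equation*}
A[v]:=\nabla^2v+v\sigma=D^2v|_{\omega^\perp},\qquad A_F:=A[F].
\end{equation*}

\subsection{Anisotropic geometry of surfaces}\label{sec2.1}

We have $d\nu_F=A_F(\nu)\circ d\nu$, the product of a positive definite and a symmetric endomorphism. Hence $d\nu_F$ is diagonalizable with real eigenvalues, and
\begin{equation}\label{eq-newton}
4K_F\leq H_F^2,
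\end{equation}
with equality only where $d\nu_F$ is a multiple of the identity. We write $G:=\det d\nu$ for the ordinary Gaussian curvature.

For a compactly supported variation with velocity $Y$, one has (see \cite{Rei76,Xia17})
\begin{equation}\label{eq-variation}
\frac{d}{dt}|\Sigma|_F=\int_\Sigma H_F\langle Y,\nu\rangle\,d\mu,\qquad
\frac{d}{dt}\int_\Sigma H_F\,d\mu_F=2\int_\Sigma K_F\langle Y,\nu\rangle\,d\mu .
\end{equation}
For closed $\Sigma$, translations and dilations in the first formula give
\begin{equation}\label{eq-minkowski}
\int_\Sigma H_F\nu\,d\mu=0,\qquad \int_\Sigma\langle X,H_F\nu\rangle\,d\mu=2|\Sigma|_F .
\end{equation}

\subsection{Mixed volumes and the Steiner polynomial}\label{sec2.2}

The facts in this subsection can be found in \cite[Chapters 2, 5, 7 and 8]{Sch14}. The tensor $B:=(\tr A_F)\sigma-A_F$ is positive definite and divergence free. Define
\begin{gather*}
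Lv:=\tr(B\,A[v])=\operatorname{div}(B\nabla v)+(\tr B)v,\\
Q(v,w):=\int_{\SS^2}\big((\tr B)\,vw-B(\nabla v,\nabla w)\big)\,d\omega .
\end{gather*}
The form $Q$ is symmetric and continuous on $H^1(\SS^2)$, and $Q(v,w)=\int v\,Lw\,d\omega$ for smooth $w$. The operator $L$ annihilates linear functions.

Let $C$ and $D$ be compact convex sets with support functions $h_C$ and $h_D$. Then
\begin{equation}\label{eq-mixed}
Q(h_C,h_D)=6V(C,D,\W),\qquad Q(F,F)=2|\PW|_F .
\end{equation}
The function $h_D$ is an $H^1$-limit of smooth support functions, and these satisfy $Lh\geq0$. Therefore
\begin{equation}\label{eq-monotone}
Q(v,h_D)\geq0\qquad\text{whenever }0\leq v\in H^1(\SS^2).
\end{equation}

It is convenient to normalize by
\begin{equation*}
q(v,w):=\frac{Q(v,w)}{2|\PW|_F},\qquad m(v):=q(v,F).
\end{equation*}
If $v$ is smooth and $t$ is large, then $v+tF$ is the support function of a convex body. The boundaries of these bodies are anisotropic parallel surfaces, and their anisotropic area is the Steiner polynomial
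\begin{equation*}
T_v(t)=|\PW|_F\,\big(t^2+2m(v)t+q(v,v)\big).
\end{equation*}
Minkowski's quadratic inequality for convex bodies says that $T_v$ has real roots. By density, $q(v,v)\leq m(v)^2$ for all $v\in H^1(\SS^2)$. We put
\begin{equation*}
d(v):=\sqrt{m(v)^2-q(v,v)},
\end{equation*}
so that the smaller root of $T_v$ is $-(m(v)+d(v))$.

We need two more classical results. \emph{Fenchel's inequality} \cite[Section~7.4]{Sch14} states that convex bodies in $\R^3$ satisfy
\begin{equation}\label{eq-fenchel}
V(C_0,C_0,D)\,V(C_1,C_2,D)\leq2\,V(C_0,C_1,D)\,V(C_0,C_2,D).
\end{equation}
\emph{Minkowski's existence theorem} concerns a finite measure $\eta\geq0$ on $\SS^2$ that has barycentre zero and is not concentrated on a great circle. It provides a convex body $D$ with interior points such that $\int h_C\,d\eta=3V(C,D,D)$ for all $C$.

\subsection{Height functions}\label{sec2.3}

For $\xi\in\R^3$ let $f_\xi:=\langle X,\xi\rangle$. Let $Z\subset\R^3$ be the closed cone of those $\xi$ for which $f_\xi$ is not a Morse function on $\Sigma$.

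\begin{lem}\label{lem-analytic}
Let $X$ be a real-analytic immersion of a closed connected surface.
\begin{enumerate}
\item The function $|G|^{-\varepsilon}$ is integrable for some $\varepsilon>0$.
\item There is $k\in\mathbb N$ such that $f_\xi$ has at most $k$ critical points for every $\xi\notin Z$.
\item The set $Z$ has measure zero. For any $e\neq0$, almost every line parallel to $e$ meets $Z$ in a finite set, and $f_\xi$ has finitely many critical points for every $\xi$ on that line.
\end{enumerate}
\end{lem}

\begin{proof}
We use basic facts on subanalytic sets \cite{BM88}. The function $G$ is analytic, and it is positive at a point farthest from the origin. So $G\not\equiv0$. Locally $G$ is a unit times a Weierstrass polynomial, which gives (1).

The critical points of $f_\omega$ form the fibre over $\omega$ of the Gauss map of the unit normal bundle. This is an analytic map between compact surfaces, so its finite fibres have uniformly bounded cardinality. This gives (2).

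The set $\{G=0\}$ is a finite union of points and analytic arcs. Its image $Z\cap\SS^2$ is subanalytic of dimension at most one. Hence $Z$ is a null set, and almost every line parallel to $e$ meets it in finitely many points. An infinite fibre contains an arc of $\{G=0\}$, so there are only finitely many infinite fibres. Almost every line parallel to $e$ misses the corresponding rays.
\end{proof}

In setting (A) let $N$ be the compact domain bounded by $\Sigma$; then $f_\xi$ is defined on all of $N$. In setting (B) let $N=\Sigma$. In both cases $N$ is connected.

We call $f\in C^\infty(N)$ \emph{regular} if $f|_\Sigma$ is a Morse function and, in setting (A), $Df\neq0$ on $N$. In setting (A), a critical point $p$ of $f|_\Sigma$ is \emph{active} if $Df(p)$ is a positive multiple of $\nu(p)$. In setting (B) all critical points are active.

We use the following statement of Morse theory; see \cite{Bra74} for manifolds with boundary. If $f$ is regular and $t$ decreases, the homotopy type of $\{f>t\}\subset N$ changes only at active critical points. A $0$-cell is added at a local maximum of $f|_\Sigma$, a $1$-cell along the ascending arc at a saddle, and a $2$-cell at a local minimum.

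\section{Proof of Theorem \ref{thm1}}\label{sec3}

Both sides of \eqref{eq-main} are continuous under $C^2$ convergence. Real-analytic immersions and embeddings are $C^2$-dense among smooth ones. So in Sections~\ref{sec3.1}--\ref{sec3.4} we assume that $X$ is real-analytic. We denote by $C$ the convex hull of $X(\Sigma)$, and put $h:=h_C$.

\subsection{General approach}\label{sec3.1}

We first transfer the curvature of $\Sigma$ to the sphere. For $\omega\in\SS^2\setminus Z$ define
\begin{equation*}
\rho(\omega):=\sum_p\frac{|H_F(p)|}{|G(p)|},
\end{equation*}
where the sum runs over the points at which $H_F\nu$ is a positive multiple of $\omega$. Since $G\neq0$ almost everywhere, the area formula gives
\begin{equation*}
\int_{\SS^2}g\rho\,d\omega=\int_\Sigma g(H_F\nu)\,d\mu
\end{equation*}
for every continuous positively $1$-homogeneous $g$. We combine this with \eqref{eq-minkowski} and the bound $\langle X,\xi\rangle\leq h(\xi)$ to get
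\begin{equation}\label{eq-rho}
\int_{\SS^2}\omega\rho\,d\omega=0,\qquad
\int_{\SS^2}F\rho\,d\omega=\M_F(\Sigma),\qquad
\int_{\SS^2}h\rho\,d\omega\geq2|\Sigma|_F .
\end{equation}
The sum defining $\rho$ has at most $k$ terms. So the area formula and Lemma~\ref{lem-analytic} give
\begin{equation*}
\int_{\SS^2}\rho^{1+\varepsilon}\,d\omega\leq c\int_\Sigma|G|^{-\varepsilon}\,d\mu<\infty .
\end{equation*}
By the Sobolev embedding, $w\mapsto\int w\rho\,d\omega$ is continuous on $H^1(\SS^2)$.

All the topological information we need is in the next statement.

\begin{prop}\label{prop-sweep}
There is a Lipschitz function $\ell\geq h$ on $\SS^2$ such that $L\ell\leq\rho$, that is,
\begin{equation}\label{eq-super}
Q(\ell,w)\leq\int_{\SS^2}w\rho\,d\omega\qquad\text{for all }0\leq w\in H^1(\SS^2).
\end{equation}
\end{prop}

To construct $\ell$ we sweep $N$ by parallel planes and count the components that lie above the moving plane. Let $k$ be as in Lemma~\ref{lem-analytic}. For $f\in C(N)$ and $\mathbf p=(p_1,\dots,p_k)\in N^k$, let $\beta_{\mathbf p}(t)$ be the number of components of $\{f>t\}$ that contain some $p_i$. Define
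\begin{equation*}
\Lambda(f):=\sup_{\mathbf p\in N^k}\Big(t_0+\int_{t_0}^\infty\beta_{\mathbf p}(t)\,dt\Big),\qquad t_0<\min f .
\end{equation*}
This does not depend on $t_0$, since $N$ is connected. It is a form of the total persistence in degree zero \cite{ELZ02}. Clearly $\Lambda$ is positively $1$-homogeneous, and $\Lambda(f)\geq\max f$.

Let $\alpha(t)$ be the number of indices $i$ with $f(p_i)>t$. Both $\alpha$ and $\alpha-\beta_{\mathbf p}$ take values in $[0,k]$, and neither decreases when the open set $\{f>t\}$ is enlarged. Hence the integral of each changes by at most $k\|f-\tilde f\|_\infty$ when $f$ is replaced by $\tilde f$. It follows that
\begin{equation}\label{eq-lipschitz}
|\Lambda(f)-\Lambda(\tilde f)|\leq2k\,\|f-\tilde f\|_\infty .
\end{equation}

\begin{lem}\label{lem-tree}
Let $f$ be regular, and suppose that $f|_\Sigma$ has at most $k$ critical points. Let $P$ be the set of its active local maxima and $E$ the set of its active saddles. There is a non-empty family $\mathcal T$ of subsets of $E$ such that, for all $\tilde f$ sufficiently $C^2$-close to $f$,
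\begin{equation}\label{eq-tree}
\Lambda(\tilde f)=\min_{T\in\mathcal T}\Big(\sum_{p\in P}\tilde f(\tilde p)-\sum_{p\in T}\tilde f(\tilde p)\Big).
\end{equation}
Here $\tilde p$ is the critical point of $\tilde f|_\Sigma$ near $p$.
\end{lem}

\begin{proof}
Every component of a set $\{f>t\}$ contains a point of $P$, namely a point where $f$ attains its maximum on that component. So $\Lambda(f)=t_0+\int_{t_0}^\infty b(t)\,dt$, where $b(t)$ is the number of all components of $\{f>t\}$.

For $p\in E$, extend the ascending arc through $p$ to a path whose two ends lie in $P$, and on which $f>f(p)$ except at $p$. This defines a multigraph with vertex set $P$ and edge set $E$. Let $P_t$ and $E_t$ consist of the vertices and edges with $f>t$. By Section~\ref{sec2.3}, for regular values $t$ the components of $\{f>t\}$ correspond bijectively to those of the subgraph $(P_t,E_t)$. In particular the whole graph is connected. Let $\mathcal T$ be the family of its spanning trees.

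For $T\in\mathcal T$ the edges in $T\cap E_t$ form a forest, so
\begin{equation*}
b(t)\leq\#P_t-\#(T\cap E_t).
\end{equation*}
Equality holds for all regular $t$ if $T$ is built by adding the edges in decreasing order of $f$, omitting those that close a cycle. We integrate in $t$ and use $\#P-\#T=1$. This gives \eqref{eq-tree} for $f$.

If $\tilde f$ is $C^2$-close to $f$, small perturbations of the chosen paths have the same properties for $\tilde f$. So the same graph serves for $\tilde f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sweep}]
Put $\ell(\xi):=\Lambda(f_\xi)$. This function is positively $1$-homogeneous, it satisfies $\ell\geq h$, and it is Lipschitz by \eqref{eq-lipschitz}.

\emph{Step 1. The inequality holds pointwise almost everywhere.}
Near a point outside $Z$, each critical point $p(\xi)$ of $f_\xi|_\Sigma$ depends analytically on $\xi$. Its critical value $c(\xi)=\langle X(p(\xi)),\xi\rangle$ satisfies $Dc(\xi)=X(p(\xi))$.

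At an active critical point of $f_\omega$ we have $\nu=\omega$. In setting (B) this is a choice of the local normal. Thus $A[c]=(d\nu)^{-1}$. Since these are $2\times2$ matrices,
\begin{equation*}
Lc=\tr\big(B\,(d\nu)^{-1}\big)=\frac{\tr(A_F\,d\nu)}{\det d\nu}=\frac{H_F}{G}.
\end{equation*}
At a local maximum $G>0$, so $Lc=H_F/|G|$. At a saddle $G<0$, so $-Lc=H_F/|G|$.

By Lemma~\ref{lem-tree}, on $\R^3\setminus Z$ the function $\ell$ is locally the minimum of finitely many analytic functions. Each of them is a sum of maximum values minus a sum of saddle values. Near almost every point, $\ell$ coincides with one of them. Let $\Psi$ be the pointwise Hessian of $\ell$, defined almost everywhere. Discarding the terms with $H_F\leq0$, we obtain
\begin{equation}\label{eq-pointwise}
\tr(B\Psi)\leq\rho\qquad\text{a.e. on }\SS^2 .
\end{equation}
Here $B$ is extended by zero in the radial direction.

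Moreover, $|\Psi(\omega)|\leq\sum_p|(d\nu)^{-1}|$, where $p$ runs over the critical points of $f_\omega|_\Sigma$. By the area formula, the integral of this sum over $\SS^2$ is $2\int_\Sigma|d\nu|\,d\mu<\infty$. Hence $\Psi$ is locally integrable on $\R^3\setminus\{0\}$.

\emph{Step 2. There are no convex corners.}
Suppose that $\xi\neq0$ and that $f_\xi|_\Sigma$ has finitely many critical points. We claim that for every $e\in\R^3$,
\begin{equation}\label{eq-corner}
\limsup_{s\to0^+}\frac{\ell(\xi+se)+\ell(\xi-se)-2\ell(\xi)}{s}\leq0 .
\end{equation}
Given $\varepsilon>0$, choose $g\in C^\infty(N)$ with $\|g-f_e\|_\infty\leq\varepsilon$ which is constant near each of these critical points. Outside those neighbourhoods the gradient of $f_\xi|_\Sigma$ is bounded away from zero.

So there is $s_*>0$ with the following property. If $\xi'\notin Z$ is close to $\xi$ and $|s|\leq s_*$, then $f_{\xi'}+sg$ is regular, and its critical points on $\Sigma$ are those of $f_{\xi'}$. By Lemma~\ref{lem-tree}, the function $s\mapsto\Lambda(f_{\xi'}+sg)$ is locally a minimum of affine functions. It is therefore concave on $[-s_*,s_*]$.

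Letting $\xi'\to\xi$, we see that $s\mapsto\Lambda(f_\xi+sg)$ is concave as well. By \eqref{eq-lipschitz}, the quotient in \eqref{eq-corner} is at most $4k\varepsilon$ for $0<s\leq s_*$. This proves the claim.

\emph{Step 3. The inequality holds in the sense of distributions.}
Fix $e\neq0$. Almost every line $s\mapsto\xi+se$ has the properties in Lemma~\ref{lem-analytic}(3), and $\psi(s):=\Psi(\xi+se)(e,e)$ is locally integrable along it. Choose $\Phi\in C^1(\R)$ with $\Phi''=\psi$, and consider $\ell(\xi+se)-\Phi(s)$.

Off the finitely many parameters that correspond to points of $Z$, the function $\ell(\xi+se)$ is locally a minimum of finitely many analytic functions. So the difference is concave on each of the remaining intervals. By \eqref{eq-corner} its slope does not jump up at the exceptional parameters. Hence it is concave on the whole line.

Fubini's theorem now gives $\pt_e^2\ell\leq\Psi(e,e)$ in the sense of distributions on $\R^3\setminus\{0\}$. As $e$ is arbitrary, $\Psi-D^2\ell$ is a measure with values in the positive semidefinite matrices. We contract it with $B\geq0$, extended $0$-homogeneously, and use \eqref{eq-pointwise}. This gives $L\ell\leq\rho$ in the sense of distributions on $\SS^2$. Then \eqref{eq-super} follows by density.
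\end{proof}

\subsection{An enclosing function}\label{sec3.2}

Next we lower $\ell$ towards $h$.

\begin{lem}\label{lem-obstacle}
There are $u\in H^1(\SS^2)$ with $u\geq h$ and a finite measure $\eta\geq0$ on $\SS^2$ such that
\begin{gather}
\int_{\SS^2}w\rho\,d\omega=Q(u,w)+\int_{\SS^2}w\,d\eta\qquad\text{for all Lipschitz }w,\label{eq-split}\\
Q(u,h)\leq Q(u,u).\label{eq-comp}
\end{gather}
\end{lem}

\begin{proof}
We use the variational form of Perron's method \cite[Section~I.2]{Str08}. Consider
\begin{equation*}
\E(v):=\int_{\SS^2}v\rho\,d\omega-\frac12Q(v,v)\qquad\text{on }\{v\in H^1(\SS^2):h\leq v\leq\ell\}.
\end{equation*}
This set is non-empty, convex, weakly closed and bounded in $L^\infty$. Since $B$ is positive definite, $\E$ has a minimizer $u$. Thus $\E'(u)(v-u)\geq0$ for all admissible $v$, where
\begin{equation*}
\E'(u)w=\int_{\SS^2} w\rho\,d\omega-Q(u,w).
\end{equation*}
The choice $v=h$ gives $Q(u,u-h)\geq\int(u-h)\rho\,d\omega\geq0$. This is \eqref{eq-comp}.

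Now let $\phi\geq0$ be smooth and let $\varepsilon>0$. Put $w_\varepsilon:=(u+\varepsilon\phi-\ell)_+$. The function $u+\varepsilon\phi-w_\varepsilon=\min\{u+\varepsilon\phi,\ell\}$ is admissible. Together with \eqref{eq-super}, this gives
\begin{equation*}
\varepsilon\,\E'(u)\phi\geq\E'(u)w_\varepsilon=\E'(\ell)w_\varepsilon+Q(\ell-u,w_\varepsilon)\geq Q(\ell-u,w_\varepsilon).
\end{equation*}
The zeroth-order term of $Q(\ell-u,w_\varepsilon)$ is non-negative. Also, $\nabla w_\varepsilon=\varepsilon\nabla\phi-\nabla(\ell-u)$ on $U_\varepsilon:=\{\ell-u<\varepsilon\phi\}$, and $\nabla w_\varepsilon=0$ almost everywhere else. Therefore
\begin{equation*}
\E'(u)\phi\geq-\int_{U_\varepsilon}B(\nabla(\ell-u),\nabla\phi)\,d\omega .
\end{equation*}
As $\varepsilon\to0$, the sets $U_\varepsilon$ decrease to a subset of $\{u=\ell\}$, on which $\nabla(\ell-u)=0$ almost everywhere. So $\E'(u)\phi\geq0$.

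Hence $\E'(u)$ is represented on smooth functions by a measure $\eta\geq0$. Every Lipschitz function is a limit of smooth ones both uniformly and in $H^1$, and \eqref{eq-split} follows.
\end{proof}

\subsection{A root of the Steiner polynomial}\label{sec3.3}

The measure $\eta$ is the part of the curvature that $u$ does not account for. The next lemma bounds its contribution to the area.

\begin{lem}\label{lem-root}
Let $C$ be a convex body, and let $u\in H^1(\SS^2)$ satisfy $u\geq h_C$. Then every finite measure $\eta\geq0$ on $\SS^2$ with barycentre zero satisfies
\begin{equation}\label{eq-root}
\int_{\SS^2}h_C\,d\eta\leq2\big(m(u)+d(u)\big)\int_{\SS^2}F\,d\eta .
\end{equation}
\end{lem}

\begin{proof}
Put $t:=m(u)+d(u)$, and let $D$ be a convex body with interior points. By Section~\ref{sec2.2}, the bilinear form $m(v)m(w)-q(v,w)$ is positive semidefinite. Also $d(h_D)\leq m(h_D)$, because $q(h_D,h_D)\geq0$. So \eqref{eq-monotone} and the Cauchy--Schwarz inequality give
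\begin{equation*}
q(h_C,h_D)\leq q(u,h_D)\leq m(u)m(h_D)+d(u)d(h_D)\leq t\,m(h_D).
\end{equation*}
By \eqref{eq-mixed}, this says that $V(C,\W,D)\leq t\,V(\W,\W,D)$.

We apply \eqref{eq-fenchel} with $C_0=\W$, $C_1=C$ and $C_2=D$, and obtain
\begin{align*}
V(\W,\W,D)\,V(C,D,D)&\leq2\,V(C,\W,D)\,V(\W,D,D)\\
&\leq2t\,V(\W,\W,D)\,V(\W,D,D).
\end{align*}
Hence $V(C,D,D)\leq2t\,V(\W,D,D)$. By Minkowski's existence theorem, $D$ can be chosen so that this inequality is \eqref{eq-root} for the measure $\eta+\varepsilon\,d\omega$. It remains to let $\varepsilon\to0$.
\end{proof}

\begin{rem}\label{rem-cube}
For the Euclidean norm, \eqref{eq-root} holds without the term $d(u)$, because the circumradius of a convex body in $\R^3$ is at most its mean width \cite{Lin77}. For other norms this fails. Take $\W=[-1,1]^3$, $C=[-e_1,e_1]$ and $\eta=\delta_{e_1}+\delta_{-e_1}$. Then $m(h_C)=1/3$, while $\int h_C\,d\eta=\int F\,d\eta$. The failure persists for nearby smooth bodies.
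\end{rem}

\subsection{Proof of the inequality}\label{sec3.4}

Let $u$ and $\eta$ be given by Lemma~\ref{lem-obstacle}. Taking $w$ linear in \eqref{eq-split} and using \eqref{eq-rho}, we see that $\eta$ has barycentre zero. Put
\begin{equation*}
\delta:=\frac{1}{2|\PW|_F}\int_{\SS^2}F\,d\eta .
\end{equation*}
The choice $w=F$ in \eqref{eq-split} gives
\begin{equation*}
\frac{\M_F(\Sigma)}{2|\PW|_F}=m(u)+\delta .
\end{equation*}
Finally we choose $w=h$. By \eqref{eq-rho}, \eqref{eq-comp} and Lemma~\ref{lem-root},
\begin{align*}
\frac{|\Sigma|_F}{|\PW|_F}&\leq q(u,h)+\frac{1}{2|\PW|_F}\int_{\SS^2}h\,d\eta\\
&\leq m(u)^2-d(u)^2+2\big(m(u)+d(u)\big)\delta\\
&=\big(m(u)+\delta\big)^2-\big(d(u)-\delta\big)^2\\
&\leq\Big(\frac{\M_F(\Sigma)}{2|\PW|_F}\Big)^2 .
\end{align*}
This proves \eqref{eq-main} for analytic surfaces, and hence for all smooth ones.

\subsection{The equality case}\label{sec3.5}

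The surface $r\PW$ has $H_F=2/r$ and anisotropic area $r^2|\PW|_F$, so it gives equality. Conversely, let $\Sigma$ be a smooth surface for which equality holds. Define $r>0$ by
\begin{equation*}
|\Sigma|_F=r^2|\PW|_F,\qquad\text{so that}\qquad\M_F(\Sigma)=2r|\PW|_F .
\end{equation*}
In setting (A) let $U:=\{H_F>0\}$. In setting (B) let $U:=\{H_F\neq0\}$, and choose $\nu$ on $U$ so that $H_F>0$. The set $U$ is open, and it contains a point farthest from the origin.

By \eqref{eq-main}, the surface $\Sigma$ minimizes $\M_F^2-4|\PW|_F|\cdot|_F$ under small variations compactly supported in $U$. Then \eqref{eq-variation} gives $4\M_F(\Sigma)K_F=4|\PW|_FH_F$, that is,
\begin{equation*}
K_F=\frac{H_F}{2r}\qquad\text{on }U .
\end{equation*}
By \eqref{eq-newton} we get $H_F\geq2/r$ on $U$. So $U$ is also closed, and $U=\Sigma$. It follows that
\begin{equation*}
2r|\PW|_F=\int_\Sigma H_F\,d\mu_F\geq\frac2r|\Sigma|_F=2r|\PW|_F .
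\end{equation*}
Hence $H_F\equiv2/r$ and $K_F\equiv1/r^2$. Equality holds in \eqref{eq-newton}, so $d\nu_F=r^{-1}dX$, and $X-r\nu_F$ is a constant vector $x_0$. Thus $X$ is a local diffeomorphism of the closed connected surface $\Sigma$ onto the sphere $x_0+r\PW$, and therefore a diffeomorphism. This completes the proof of Theorem~\ref{thm1}.

\begin{proof}[Proof of Corollary~\ref{corr1}]
On each component of $\pt\Omega$, the outward normal of $\Omega$ points to the unbounded side of that component. Otherwise $H_F$ would be negative at a point of the component farthest from the origin. So every component is in setting (A).

We add the square roots of the inequalities \eqref{eq-main} and use $\sum\sqrt{a_i}\geq\sqrt{\sum a_i}$. The latter is strict when there is more than one component, so the equality case also follows from Theorem~\ref{thm1}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

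By approximation we may assume that $X$ is analytic. We use \eqref{eq-rho}, then \eqref{eq-super} with $w=F$, and then \eqref{eq-monotone}. This gives
\begin{equation*}
\M_F(\Sigma)=\int_{\SS^2}F\rho\,d\omega\geq Q(\ell,F)\geq Q(h,F)=6V(C,\W,\W).
\end{equation*}
Mixed volumes are monotone, and $3V([x,y],\W,\W)=\Pi(x-y)$. This gives the second inequality.

For a smooth convex surface, the first inequality is an equality. The second becomes an equality in the limit when such surfaces converge to the segment $[x,y]$. So the constants are sharp.

\section{Proof of Theorem \ref{thm3}}\label{sec5}

\subsection{The isoperimetric inequality}

By the subadditivity of the square root, we may assume that $S$ is connected. If $\pt S$ is empty, then \eqref{eq-iso} follows at once from Theorem~\ref{thm1}. Otherwise let $a$ be the intrinsic distance to $\pt S$, which is smooth on a collar.

Fix a smooth convex curve $\Gamma$ in the $(a,z)$-plane which is symmetric under $z\mapsto-z$. We require it to consist of the half-lines $\{a\geq1,\ z=\pm1\}$ and an arc $\Gamma_0\subset\{0<a\leq1\}$ joining them. For small $\varepsilon>0$, the points
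\begin{equation*}
X(p)+z\,\nu(p),\qquad(a(p),z)\in\varepsilon\Gamma,
\end{equation*}
form a smooth closed connected immersed surface $\Sigma_\varepsilon$. By the symmetry of $\Gamma$, it is well defined even if $S$ is not orientable.

The surface $\Sigma_\varepsilon$ consists of two sheets parallel to $\{a\geq\varepsilon\}$, together with a rim. As $\varepsilon\to0$, the sheets contribute $2|S|_F$ to the anisotropic area and $2\int_S|H_F|\,d\mu_F$ to $\M_F$. The area of the rim tends to zero.

We parametrize the rim by the arc lengths $s$ of $\pt S$ and $l$ of $\Gamma_0$. Let $e(s)$ be the inward conormal of $\pt S$. The parametrization is
\begin{equation*}
X(s)+\varepsilon\big(a(l)e(s)+z(l)\nu(s)\big)+O(\varepsilon^2),
\end{equation*}
where the error is measured in any $C^j$ norm. Its outward normal is $n_0+O(\varepsilon)$ in $C^1$. Here $n_0(s,l)$ is a unit vector in $\tau(s)^\perp$, whose angle $\theta(l)$ increases monotonically through an interval of length $\pi$.

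Write $F_0(\theta)$ for the restriction of $F$ to the unit circle of $\tau(s)^\perp$. Then
\begin{equation*}
A_F(\pt_\theta n_0,\pt_\theta n_0)=F_0''+F_0>0 .
\end{equation*}
The tangent vectors of the rim are $\tau+O(\varepsilon)$ and $\varepsilon(\pt_\theta n_0+O(\varepsilon))$, up to orientation. So on the rim
\begin{equation*}
|H_F|\,d\mu_F=\big(F_0(F_0''+F_0)\,\theta'(l)+O(\varepsilon)\big)\,dl\,ds .
\end{equation*}
The function $F_0$ is $\pi$-periodic, and it is the support function of the projection of $\W$ onto $\tau^\perp$. Hence
\begin{equation*}
\int_0^\pi F_0(F_0''+F_0)\,d\theta=\frac12\int_0^{2\pi}F_0(F_0''+F_0)\,d\theta=\Pi(\tau).
\end{equation*}
Thus $\M_F(\Sigma_\varepsilon)$ converges to the left side of \eqref{eq-iso}, while $4|\PW|_F|\Sigma_\varepsilon|_F\to24|\W||S|_F$. Applying Theorem~\ref{thm1} in setting (B), we obtain \eqref{eq-iso}.

\subsection{The Sobolev inequality}

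We apply \eqref{eq-iso} to $\{f\geq t\}$ for the regular values $t>0$, and integrate in $t$. On a level curve, $\tau=\pm\nu\times\nabla f/|\nabla f|$. So the co-area formula turns the left side into that of \eqref{eq-MS}. For the right side, Minkowski's integral inequality gives
\begin{equation*}
\int_0^\infty|\{f\geq t\}|_F^{1/2}\,dt\geq\Big(\int_Sf^2\,d\mu_F\Big)^{1/2}.
\end{equation*}
This proves \eqref{eq-MS}.

\subsection{Optimality of the constant}

Let $S$ be the unit disc in the plane $\{x_3=0\}$. It has $H_F=0$ for every $F$. Choose even Minkowski norms whose Wulff balls converge to the double cone $\operatorname{conv}(S\cup\{\pm e_3\})$. Then
\begin{equation*}
|\W|\to\frac{2\pi}{3},\qquad|S|_F\to\pi,\qquad\Pi(\tau)\to2\quad\text{uniformly on }\pt S .
\end{equation*}
Both sides of \eqref{eq-iso} tend to $4\pi$. So $24$ cannot be replaced by a larger number, and the proof of Theorem~\ref{thm3} is complete.

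\end{document}
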